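\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\bar{\mathbb{D}}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\RE}{\mathrm{Re}}
\newtheorem{theorem}{Theorem}

\begin{document}

\begin{center}
{\Large\bf Yano $F$ structures, spectral curves\\[1mm] and off-shell $(4,4)$ supersymmetry}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\bf Abstract}:
Off-shell $(4,4)$ supersymmetry of a sigma model with $d$ left and $d$ right semichiral superfields is known to be governed by two Yano $F$ structures. Here the equations for these structures and for the potential are solved. The $F$ structures define a curve in $\PP^1\times\PP^1$, and closure of the algebra forces this curve to be the same at all points of the target space. When it is smooth, every real analytic model is given locally by a complex surface fibred over the curve and one contour integral. Models exist if and only if $d$ is even. They then exist in every signature $(4m,4n)$, and include positive definite metrics with torsion. An explicit cubic potential is given in eight dimensions.

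\tableofcontents

\section{Introduction}

A two-dimensional sigma model with $(4,4)$ supersymmetry has a bi-hypercomplex target space \cite{GHR}. Closing the algebra off shell is difficult when the left and right complex structures do not commute. The $(2,2)$ description then involves semichiral superfields \cite{BLR,LRUZ}, and one may ask for the extra supersymmetries to close on these fields alone. For one left and one right field this is impossible \cite{GL}; see also \cite{GLR,L14}. For $d$ fields of each kind the conditions were derived by G\"oteman, Lindstr\"om, Ro\v cek and Ryb \cite{GLRR}. Lindstr\"om \cite{L22} formulated them as a geometry of two integrable Yano $F$ structures on the doubled tangent bundle, and related it to the bi-quaternionic geometry of $(1,1)$ superspace.

These works characterise the models by differential equations, without giving the general solution. The sequel \cite{L23} notes the need for an explicit example, and illustrates the formalism with the twisted chiral multiplet. The $(4,4)$ multiplets of \cite{LIR} contain auxiliary $(2,2)$ superfields besides the semichirals. The present paper establishes the following.
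\begin{enumerate}
\item Closure forces $d$ to be even, and makes a certain spectral curve of the $F$ structures constant (Theorem 1). This holds for all solutions.
\item When the curve is smooth, the general local real analytic solution of both closure and invariance is given by a twistor construction (Theorem 2).
\item For every even $d$ and every signature $(4m,4n)$ with $m+n=d$, there are models with a smooth spectral curve and non-zero torsion (Theorem 3).
\end{enumerate}
We know of no earlier classification of these models, and of no earlier example with a positive definite metric and torsion.

Several tools are borrowed. Two spectral parameters and contour integral Lagrangians come from projective superspace \cite{BLR,LR}, and the generalised Legendre transform was related to spectral curves in \cite{B}. For linear pseudo supersymmetry with $d=1$, the invariance equations were solved by superposition in \cite{GL}. Bielawski and Schwachh\"ofer \cite{BS} encode pluricomplex structures by sheaves on $\PP^1\times\PP^1$ and spaces of curves. Our sheaves have resolutions of their type, but a different real structure. The proof that contour integrals give all potentials is a version of the Penrose transform \cite{EPW}.

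Sec.~2 collects the results needed from the literature, and Sec.~3 introduces an example. Sec.~4 treats the spectral curve and Sec.~5 the general solution. Sec.~6 turns to the $(1,1)$ geometry, and Sec.~7 discusses the scope of the results. A cohomological lemma is proved in the Appendix.

\section{Background}

\subsection{Results from Refs.~\cite{GLRR,L22}}

The fields are $\X=(\ell,\bar\ell,r,\bar r)$, where $\ell$ and $r$ have $d$ components each and
\begin{equation}
\Db_+\ell=0~,\qquad \Db_-r=0~.
\end{equation}
The action is $\int d^2x\,d^2\theta\,d^2\bar\theta\,K(\X)$. We work on a connected coordinate patch of the target space, with complexified tangent bundle $T$, and set
\begin{equation}
W_+=\ker\dd\ell~,\qquad W_-=\ker\dd r~,\qquad A=W_+\cap W_-=\mathrm{span}(\pa_{\bar\ell},\pa_{\bar r})~.
\end{equation}
Off shell, $\Db_\pm\X\in W_\pm$ and $\Db_+\Db_-\X\in A$ take arbitrary and independent values at a point.

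The extra supersymmetries are odd derivations that anticommute with the spinor derivatives,
\begin{equation}\label{ansatz}
\bar Q_\pm\X=U_\pm\Db_\pm\X~,\qquad Q_\pm\X=V_\pm\D_\pm\X~.
\end{equation}
Here $V_\pm$ is the complex conjugate of $U_\pm$ as an endomorphism of $T$.\footnote{This is the convention of Sec.~3.1 of \cite{L22} and of \cite{L23}, for which the additional complex structures are real. The relation displayed in Sec.~4.1 of \cite{L22} carries an extra minus sign.} The general ansatz is
\begin{equation}\label{U}
U_+=\begin{pmatrix}0&f_{\bar\ell}&f_r&f_{\bar r}\\0&0&0&0\\0&0&g&0\\0&0&0&-\bar h\end{pmatrix},\qquad
U_-=\begin{pmatrix}\tilde g&0&0&0\\0&-\bar{\tilde h}&0&0\\ \tilde f_\ell&\tilde f_{\bar\ell}&0&\tilde f_{\bar r}\\0&0&0&0\end{pmatrix}.
\end{equation}
Subscripts on $f(\X)$ and $\tilde f(\X)$ denote derivatives. The matrices $g,h$ are holomorphic in $r$, and $\tilde g,\tilde h$ are holomorphic in $\ell$.

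We call (\ref{ansatz}) an {\em off-shell structure} if $\{Q_\pm,\bar Q_\pm\}=\{\D_\pm,\Db_\pm\}$ and all other anticommutators of the $Q$s vanish, without use of field equations. The algebraic part of this condition includes
\begin{equation}\label{alg}
V_\pm U_\pm=-1\ \ \mbox{on } W_\pm~,\qquad U_+U_-=U_-U_+\ \ \mbox{on } A~.
\end{equation}
Thus $U_\pm:W_\pm\to\bar W_\pm$ is invertible, $h=g^{-1}$ and $\tilde h=\tilde g^{-1}$. The matrices
\begin{equation}
\mathcal F_\pm=\begin{pmatrix}0&U_\pm\\V_\pm&0\end{pmatrix}
\end{equation}
satisfy $\mathcal F_\pm^3+\mathcal F_\pm=0$. They are the $F$ structures of \cite{GLRR,L22}.

As in those references, we call $K$ {\em invariant} if
\begin{equation}\label{inv}
\dd(\dd K\circ U_\pm)=0\quad\mbox{on } W_\pm~.
\end{equation}
Equivalently, $\bar Q_\pm K$ is locally $\Db_\pm$ of a function of $\X$. This implies invariance of the action.\footnote{The superspace measure also annihilates terms such as $\beta(r)\Db_+r$. We do not consider the weaker notion of invariance which allows them.}

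\subsection{The metric}

Suppose that the mixed Hessian $K_{LR}$, with $L=(\ell,\bar\ell)$ and $R=(r,\bar r)$, is invertible. The auxiliary spinors can then be eliminated. By \cite{LRUZ}, the resulting complex structures $J_+$ and $J_-$ have holomorphic coordinates $(\ell,K_\ell)$ and $(r,K_r)$. Up to a constant normalisation the metric is
\begin{equation}\label{metric}
G=\Omega[J_+,J_-]~,\qquad
\Omega=\dd K_r\wedge\dd r+\mbox{c.c.}=-(\dd K_\ell\wedge\dd\ell+\mbox{c.c.})~.
\end{equation}
Each $J_\pm$ is parallel for the metric connection with torsion $\pm H$.

\section{An example in eight dimensions}\label{ex}

Fix $\lambda>1$, and collect two left and two right semichirals in a complex cubic $\eta(t)=\eta_0+\eta_1t+\eta_2t^2+\eta_3t^3$ by
\begin{equation}
\ell=\big(\eta(1),\overline{\eta(-1)}\big)~,\qquad r=\big(\eta(\lambda),\overline{\eta(-\lambda)}\big)~.
\end{equation}
Put
\begin{equation}\label{line}
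\zeta=\frac{t-1}{t+1}~,\qquad \xi=\frac{t-\lambda}{t+\lambda}~,
\end{equation}
and define
\begin{equation}\label{proj}
\begin{aligned}
\bar Q_+\eta&=\zeta^{-1}\Db_+\eta~,&\qquad Q_+\eta&=-\zeta\,\D_+\eta~,\\
\bar Q_-\eta&=\xi^{-1}\Db_-\eta~,& Q_-\eta&=-\xi\,\D_-\eta~.
\end{aligned}
\end{equation}
The semichiral constraints cancel the poles, so the right hand sides are again cubics. The transformations have the form (\ref{U}), with
\begin{equation}
\begin{gathered}
f=2\big(\eta'(1),\overline{\eta'(-1)}\big)~,\qquad
\tilde f=2\lambda\big(\eta'(\lambda),\overline{\eta'(-\lambda)}\big)~,\\
g=-\tilde g=\frac{\lambda+1}{\lambda-1}\,\mathrm{diag}(1,-1)~.
\end{gathered}
\end{equation}
They close off shell because the multipliers in (\ref{proj}) are field independent. For instance,
\begin{equation}\label{close}
\{Q_+,\bar Q_+\}\eta=-\zeta^{-1}\Db_+Q_+\eta+\zeta\D_+\bar Q_+\eta=\{\D_+,\Db_+\}\eta~.
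\end{equation}

There are two obvious kinds of invariants. First, $\oint\mathcal L(\eta(t),t)\,\dd t$ has $\bar Q_+$ variation $\Db_+\oint\zeta^{-1}\mathcal L\,\dd t$, and similarly for the other generators. An example is $\eta_2\eta_3$, half the coefficient of $t^5$ in $\eta^2$. Second, $\eta_0$ and $\bar\eta_3$ both obey (\ref{proj}) with $\zeta=\xi=-1$, so every holomorphic function of them varies into a spinor derivative. Hence
\begin{equation}\label{cubic}
K=\RE\Big[2\lambda\,\eta_2\eta_3+2\,\eta_0\bar\eta_3-\frac{\eta_0^3}{3\lambda^2}-\frac{\eta_3^3}{3}\Big]
\end{equation}
is invariant. In Sec.~\ref{exgeom} we show that it gives a positive definite metric with torsion near $\eta_0=\eta_3=1$.

In this example the fields live on the curve (\ref{line}) and its conjugate. We now show that every off-shell structure has such a curve.

\section{Closure and the spectral curve}

Let $Y=\PP^1\times\PP^1$, with coordinates $(\zeta,\xi)$ and real structure $\tau(\zeta,\xi)=(-1/\bar\zeta,-1/\bar\xi)$. Its {\em corners} are the four points with $\zeta,\xi\in\{0,\infty\}$. The {\em spectral curve} $\Sigma\subset Y$ is the zero divisor of
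\begin{equation}\label{P}
P(\zeta,\xi)=\det\begin{pmatrix}1-\xi\tilde g&-\zeta f_r\\-\xi\tilde f_\ell&1-\zeta g\end{pmatrix}.
\end{equation}
Since $g$ and $\tilde g$ are invertible, $P$ has degree exactly $d$ in each variable. A priori its coefficients are functions on the target space.

\begin{theorem}
For every off-shell structure, $d$ is even and the coefficients of $P$ are constant. In particular $g$ and $\tilde g$ have constant eigenvalues.
\end{theorem}

The first claim is immediate. Applied to $\pa_{\bar\ell}$, (\ref{alg}) gives $\overline{f_{\bar\ell}}\,f_{\bar\ell}=-1$, so that $|\det f_{\bar\ell}|^2=(-1)^d$. The second is proved in the next two subsections.

\subsection{A family of involutive distributions}\label{family}

The operators $\nabla_+=\Db_+-\zeta\bar Q_+$ and $\nabla_-=\Db_--\xi\bar Q_-$ anticommute and square to zero. With $\psi_\pm=\Db_\pm\X$ we have
\begin{equation}
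\nabla_\pm\X=E_\pm\psi_\pm~,\qquad E_+=1-\zeta U_+~,\qquad E_-=1-\xi U_-~.
\end{equation}
Let $\cG$ be the module of vector fields, polynomial in $\zeta$ and $\xi$, generated by $E_+W_+$ and $E_-W_-$. For $\alpha,\beta=\pm$, closure gives
\begin{equation}
0=\{\nabla_\alpha,\nabla_\beta\}\X=[E_\alpha\pa_i,E_\beta\pa_j]\,\psi^i_\alpha\psi^j_\beta+E_\beta\nabla_\alpha\psi_\beta+E_\alpha\nabla_\beta\psi_\alpha~.
\end{equation}
The vector $\nabla_\alpha\psi_\beta=-\Db_\beta(E_\alpha\psi_\alpha)$ lies in $W_\beta$. At a point where $\Db_+\Db_-\X=0$ it is bilinear in the $\psi$s. As the $\psi$s are arbitrary, $E_+W_+$, $E_-W_-$ and $\cG$ are each closed under the Lie bracket.

By (\ref{alg}),
\begin{equation}\label{rel}
E_+E_-a=E_-E_+a~,\qquad a\in A~.
\end{equation}
For $a=\pa_{\bar r}$ and $a=\pa_{\bar\ell}$, this expresses $E_+\pa_{\bar r}$ and $E_-\pa_{\bar\ell}$ polynomially in terms of the $4d$ vector fields
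\begin{equation}
(e_i)=(E_-\pa_\ell,\ E_+\pa_{\bar\ell},\ E_+\pa_r,\ E_-\pa_{\bar r})~.
\end{equation}
From (\ref{U}) one reads off
\begin{equation}\label{top}
e_1\wedge\dots\wedge e_{4d}=P\,\pa_1\wedge\dots\wedge\pa_{4d}~.
\end{equation}
So the $e_i$ form a basis of $\cG$, and (\ref{rel}) gives all relations among the generators.

\subsection{The curve does not move}

Take the Lie derivative of (\ref{top}) along $v\in\cG$. Since $[v,e_i]\in\cG$, the left hand side is multiplied by a polynomial. Hence $P$ divides $\dd P(v)$.

For $w\in W_+$, the polynomial $\dd P(E_+w)$ has bidegree at most $(d+1,d)$. It vanishes at $\zeta=\xi=0$, because $P(0,0)=1$. The same reasoning applies to $W_-$. There are therefore linear forms $\alpha_\pm$ on $W_\pm$, independent of $\zeta$ and $\xi$, with
\begin{equation}
\dd P(E_+w)=\zeta P\,\alpha_+(w)~,\qquad \dd P(E_-w)=\xi P\,\alpha_-(w)~.
\end{equation}
Evaluating $\dd P$ on (\ref{rel}) gives $\zeta\alpha_+(E_-a)=\xi\alpha_-(E_+a)$, that is,
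\begin{equation}\label{alpha}
\alpha_\pm|_A=0~,\qquad \alpha_+(U_-a)=\alpha_-(U_+a)~.
\end{equation}
By the first equation, $\alpha_+$ is a combination of the $\dd r$ and $\alpha_-$ of the $\dd\ell$. The second then forces $\alpha_\pm=0$, provided that the map
\begin{equation}
A\to\mathbb C^{2d}~,\qquad a\mapsto\big(\dd\ell(U_+a),\ \dd r(U_-a)\big)
\end{equation}
is invertible.

Suppose that $a$ lies in its kernel. By (\ref{U}), $U_+a\in\mathrm{span}(\pa_{\bar r})$ and $U_-a\in\mathrm{span}(\pa_{\bar\ell})$. Then $U_-U_+a\in\mathrm{span}(\pa_r)$, whereas $U_+U_-a\in\mathrm{span}(\pa_\ell)$. These two vectors are equal, so both vanish, and $a=0$.

Thus $\dd P$ annihilates $\cG$. Since $\cG$ spans $T$ wherever $P\neq0$, we conclude that $\dd P=0$. This proves Theorem 1.

\subsection{The sheaf on $Y$}

By (\ref{alg}), $(1-\zeta U_+)W_+=(1+\zeta^{-1}V_+)\bar W_+$. Exchanging $(\ell,\Db_+,\bar Q_+)$ with $(\bar\ell,\D_+,Q_+)$ preserves the form of the ansatz, and likewise in the minus sector. Hence Sec.~\ref{family} applies in the affine chart centred at each corner. It follows that $\Sigma$ misses the corners, and that there are exact sequences on $Y$
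\begin{equation}\label{res}
0\to A(-1,-1)\to\cW\to\cG\to0~,\qquad 0\to\cG\to T\otimes\cO\to S\to0~,
\end{equation}
where
\begin{equation}
\cW=W_+(-1,0)\oplus W_-(0,-1)~.
\end{equation}
Here $\cG$ is locally free of rank $4d$, and the cokernel $S$ is supported on $\Sigma$. The same identity shows that complex conjugation acts on these sequences, covering $\tau$.

If $\Sigma$ is smooth, $S$ is a line bundle on it. Indeed, at a point where $\cG\to T$ had corank at least two, its determinant would vanish to second order.

\section{The general solution}

We define {\em twistor data} to consist of:
\begin{enumerate}
\item[i.] a smooth $\tau$-invariant curve $\Sigma\subset Y$ of bidegree $(d,d)$ which misses the corners;
\item[ii.] the germ, along a section $s_0$, of a complex surface with a holomorphic submersion $\pi:Z\to\Sigma$, and an antiholomorphic involution of $Z$ that covers $\tau$ and preserves $s_0$.
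\end{enumerate}
The normal bundle $S$ of $s_0$ is required to satisfy
\begin{equation}\label{acyc}
H^0(\Sigma,S(-2,-2))=H^1(\Sigma,S(-2,-2))=0~.
\end{equation}
The transition functions of $Z$ may be nonlinear in the fibre coordinate $\eta$. We write $\eta_p$ for the value of $\eta$ at $p\in\Sigma$, regarded as a function on the space of sections.

\begin{theorem}
(a) The real sections near $s_0$ form a manifold of dimension $4d$ with semichiral coordinates. The rule (\ref{proj}), imposed on all $\eta_p$, is an off-shell structure on it with spectral curve $\Sigma$.

(b) Every real analytic off-shell structure with a smooth spectral curve arises locally in this way, up to holomorphic redefinitions $\ell\to\ell'(\ell)$ and $r\to r'(r)$.

(c) A real analytic potential is invariant if and only if, locally,
\begin{equation}\label{contour}
K=\RE\oint_\gamma\mathcal L(\eta_{p(t)},t)\,\dd t~.
\end{equation}
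Here $t$ is a local coordinate on $\Sigma$, $\gamma$ is a small circle, and $\mathcal L$ is holomorphic near $s_0(\gamma)$.
\end{theorem}

\subsection{From the surface to the transformations}

Let $\Delta$ be the divisor cut out on $\Sigma$ by the four lines $\zeta=0,\infty$ and $\xi=0,\infty$. It has degree $4d$, and $S(-\Delta)=S(-2,-2)$. By (\ref{acyc}), $H^1(S)=0$ and restriction to $\Delta$ is an isomorphism on $H^0(S)$. Also $H^1(S(-p))=0$ for all $p$, so $S$ is generated by its sections.

Kodaira's theorem \cite{Kod} states that a compact submanifold whose normal bundle has $H^1=0$ lies in a smooth complete family, with tangent space $H^0$ of that bundle. The sections of $Z$ thus form a complex manifold of dimension $4d$, on which their restrictions to $\Delta$ are local coordinates.

Let $\ell$ be the restriction to $\zeta=0$ and $r$ the restriction to $\xi=0$. At a zero of order $k$ this means the first $k$ Taylor coefficients of $\eta$. For real sections the restrictions to $\zeta=\infty$ and $\xi=\infty$ are $\bar\ell$ and $\bar r$.

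Now $W_+$ consists of the sections of the normal bundle that vanish on $\zeta=0$. Define $U_+$ on $W_+$ as multiplication by $\zeta^{-1}$, and $U_-$ on $W_-$ as multiplication by $\xi^{-1}$. Their conjugates are multiplication by $-\zeta$ and $-\xi$. This is (\ref{proj}).

To compare with (\ref{U}), choose $t$ with $\zeta=t^k$ near a zero of $\zeta$, and expand $\eta=\sum\eta_jt^j$. For $j<k$ we find $\bar Q_+\eta_j=\Db_+\eta_{j+k}$ and $Q_+\eta_j=0$. So $f$ consists of the $\eta_{j+k}$. The matrix $\tilde g$ is multiplication by $\xi^{-1}$ modulo $t^k$, and $\tilde h$ is its inverse. The $r$ sector is analogous.

The algebra closes on each $\eta_p$ as in (\ref{close}). The $\dd\eta_p$ span the cotangent space, so it closes on $\X$. Finally, $\dd\eta_p\neq0$ annihilates $\cG$ at $(\zeta(p),\xi(p))$. Hence $P$ vanishes on $\Sigma$, and by degree it defines $\Sigma$. This proves (a).

\subsection{From the transformations to the surface}

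Continue the structure holomorphically to a small ball $B$ about a point $x_0$ in the complexified target space. By Theorem 1, $\Sigma$ is the same for all $x\in B$. On $B\times\Sigma$ define
\begin{equation}
\cE=\ker(T\to S)~.
\end{equation}
For each $p\in\Sigma$ this is a distribution of corank one on $B$. It is the image of $\cG$ at $p$, and is therefore involutive.

The Frobenius theorem gives local first integrals $\eta^{(i)}(x,p)$, holomorphic in both arguments, with $\eta^{(i)}(x_0,p)=0$. On overlaps, $\eta^{(i)}=F_{ij}(\eta^{(j)},p)$. The $F_{ij}$ define the germ $Z\to\Sigma$, and complex conjugation induces its involution. Every $x$ near $x_0$ gives a section of $Z$ with normal bundle $S$.

The bundles $\cO(-1,j)$ and $\cO(j,-1)$ have no cohomology. So (\ref{res}) gives $H^0(S)=T$ and $H^1(S)=0$, and $B$ is locally the space of all sections.

On the line $\zeta=0$, the sheaf $S$ is the cokernel of $1-\xi\tilde g$ acting on $T/W_+$. Its sections there are $T/W_+$, and the restriction map is $\dd\ell$. The other three lines give $\dd\bar\ell$, $\dd r$ and $\dd\bar r$. Hence $H^0(S)\to H^0(S|_\Delta)$ is an isomorphism, which implies (\ref{acyc}). This also shows that the coordinates of part (a) are holomorphic functions of $\ell$ and of $r$ separately.

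Lastly, $\dd\eta_p(E_\pm W_\pm)=0$ says that $U_+$ and $U_-$ are multiplication by $\zeta^{-1}$ and $\xi^{-1}$. This proves (b).

\subsection{Invariance of the action}\label{secinv}

We may move $\gamma$ off $\Delta$. The argument of Sec.~\ref{ex} then shows that (\ref{contour}) is invariant.

For the converse, restrict all sheaves on $B\times Y$ to $\{x_0\}\times Y$, so that $B$ may be shrunk as needed. Let $\omega_Y=\cO(-2,-2)$ and $\omega_\Sigma$ be the canonical bundles, and put
\begin{equation}
C^k=\Lambda^k\cG^*\otimes\omega_Y~.
\end{equation}
Since $\cG$ is involutive, the exterior derivative along $B$ makes $C^\bullet$ a complex.

Near $\Sigma$, choose coordinates on $B$ of which the first is $\eta$. Then $\cG$ has the basis $P\pa_1,\pa_2,\dots,\pa_{4d}$. So $\Lambda^k\cG^*$ consists of the forms with at most a simple pole on $\Sigma$ whose residue vanishes on $\cE$. Taking residues gives an exact sequence of complexes
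\begin{equation}\label{ses}
0\to C^\bullet\to\Omega_B^\bullet\otimes\omega_Y(\Sigma)\to\Lambda^\bullet\cE^*\otimes\omega_\Sigma\to0~.
\end{equation}
By the Poincar\'e lemma, the middle complex resolves $\cO(d-2,d-2)$, which has $H^2=0$. The last complex resolves the sheaf $\mathcal Z$ of germs, along $s_0$, of sections of $\pi^*\omega_\Sigma$. These are the expressions $\mathcal L(\eta,t)\dd t$. Therefore the connecting map to hypercohomology,
\begin{equation}\label{conn}
H^1(\Sigma,\mathcal Z)\to\mathbb H^2(C^\bullet)~,
\end{equation}
is onto.

The group $H^2(C^0)$ is the space of germs of functions at $x_0$, where $K$ corresponds to the \v Cech cocycle $K\,\dd\zeta\wedge\dd\xi/(\zeta\xi)$. The Appendix shows that an invariant $K$ lifts to $\mathbb H^2(C^\bullet)$. It thus comes from a class in $H^1(\Sigma,\mathcal Z)$. In degree zero, the connecting map of (\ref{ses}) is the standard isomorphism $H^1(\omega_\Sigma)\cong H^2(\omega_Y)$. So, up to a constant factor, $K(x)$ is obtained by restricting this class to the section $x$ and applying the trace $H^1(\omega_\Sigma)\cong\mathbb C$.

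It remains to represent the class. Cover $\Sigma$ by a disc and the complement of its centre. Both are Stein. By Siu's theorem \cite{Siu}, a Stein submanifold has a basis of Stein neighbourhoods, so $H^1(\mathcal Z)$ vanishes on both sets. By the Mayer--Vietoris sequence, the class is represented by one section $\mathcal L\,\dd t$ over the punctured disc, and its trace is a contour integral. Since $K$ is real, we obtain (\ref{contour}). This proves (c).

\section{Relation to the $(1,1)$ geometry}

\subsection{Signature and torsion}

Let $\KK$ be the Hessian of $K$, and $\langle v,w\rangle=\KK(\bar v,w)$. Denote by $\cK_c$ the restriction of this hermitian form to $A$, and by $\cK_t$ its restriction to $A'=\mathrm{span}(\pa_{\bar\ell},\pa_r)$.

The map $U_-$ takes $A$ onto $A'$. For $a,a'\in A$, condition (\ref{inv}) gives
\begin{equation}\label{anti}
\langle U_-a,U_-a'\rangle=\KK(V_-\bar a,U_-a')=\KK(U_-V_-\bar a,a')=-\langle a,a'\rangle~.
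\end{equation}
The terms in (\ref{inv}) with derivatives of $U_-$ do not contribute. They are of type $\dd\ell\wedge\dd\ell$ or $\dd\bar\ell\wedge\dd\bar\ell$, while $\dd\ell(a')=0=\dd\bar\ell(V_-\bar a)$.

Taking determinants in (\ref{anti}), and using $|\det\tilde f_{\bar r}|=1$, we find
\begin{equation}\label{MA}
\det\cK_t=|\det\tilde g|^2\det\cK_c~.
\end{equation}
The coefficient is constant by Theorem 1. Every invariant potential therefore solves the generalised Monge--Amp\`ere equation of \cite{HLRUZ}.

Next we compute the signature. The $(0,1)$ vectors of $J_+$ are the $v\in W_+$ with $\langle\pa_{\bar\ell},v\rangle=0$. The form $\Omega$ is of type $(2,0)+(0,2)$ for both complex structures, and
\begin{equation}
\Omega(J_-\cdot,\cdot)=i(\dd K_r\wedge\dd r-\mbox{c.c.})~.
\end{equation}
Write $v=a+b$ with $a\in A$ and $b\in A'$, and let $v_r$ and $v_{\bar r}$ be the parts of $v$ along $\pa_r$ and $\pa_{\bar r}$. Then (\ref{metric}) gives
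\begin{equation}
G(\bar v,v)=2i\,\Omega(J_-\bar v,v)=4\,\RE\langle v,v_{\bar r}-v_r\rangle=4\big(\langle a,a\rangle-\langle b,b\rangle\big)~.
\end{equation}
In $A\oplus A'$ with the form $\cK_c\oplus(-\cK_t)$, the subspace $I=\{(w,-w):w\in\mathrm{span}(\pa_{\bar\ell})\}$ is isotropic of dimension $d$. The last equation identifies the $(0,1)$ vectors, with the form $G/4$, with $I^\perp/I$. By (\ref{anti}), $-\cK_t$ has the same signature as $\cK_c$. So if $\cK_c$ is non-degenerate with $k$ positive eigenvalues, then
\begin{equation}\label{sig}
G\ \mbox{has real signature}\ (4k-2d,\ 6d-4k)~.
\end{equation}

To detect torsion, note that $\Omega((J_+-J_-)\cdot,\cdot)=2i\pa\bar\pa K$, where $\pa$ treats $(\ell,r)$ as holomorphic. Hence
\begin{equation}\label{rho}
\det(J_+-J_-)=\mbox{const}\cdot\rho^2~,\qquad \rho=\frac{\det\cK_c}{\det K_{LR}}~.
\end{equation}
If $H=0$, both $J_\pm$ are parallel for the Levi-Civita connection, and $\rho$ is constant. A non-constant $\rho$ therefore implies $H\neq0$.

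\subsection{The example}\label{exgeom}

Consider (\ref{cubic}) at a point where $\eta_0=\alpha$ and $\eta_3=\beta$ are real. A complexified tangent vector is a pair of cubics $(\phi,\chi)$, the variations of $\eta(t)$ and of $\sum\bar\eta_jt^j$. The Hessian is
\begin{equation}
\KK\big((\phi,\chi),(\phi',\chi')\big)=\mu(\phi\phi'+\chi\chi')+\phi_0\chi_3'+\phi_3\chi_0'+\chi_0\phi_3'+\chi_3\phi_0'~.
\end{equation}
The linear functional $\mu$ has $\mu(1)=-\alpha/\lambda^2$, $\mu(t^5)=\lambda$ and $\mu(t^6)=-\beta$, and vanishes on the other monomials. With $w=(t^2-1)(t^2-\lambda^2)$, define
\begin{equation}
N=\big(\mu(wt^{i+j})\big)_{i,j=0,1}=\begin{pmatrix}-\alpha&\lambda\\ \lambda&-\beta\end{pmatrix}.
\end{equation}

On $A$ we have $\phi=(t-1)(t-\lambda)y$ and $\chi=(t+1)(t+\lambda)z$, with $y$ and $z$ of degree at most one. In terms of their coefficients, with $\sigma_1$ the Pauli matrix,
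\begin{equation}
\cK_c=\begin{pmatrix}\lambda\sigma_1&N\\N&\lambda\sigma_1\end{pmatrix}\cong
\begin{pmatrix}-\alpha&2\lambda\\2\lambda&-\beta\end{pmatrix}\oplus\begin{pmatrix}\alpha&0\\0&\beta\end{pmatrix}.
\end{equation}
In the $L$ directions $\phi$ and $\chi$ are multiples of $t^2-\lambda^2$, and in the $R$ directions they are multiples of $t^2-1$. In the corresponding bases,
\begin{equation}
K_{LR}=\begin{pmatrix}N&N'\\N'&N\end{pmatrix},\qquad N'=\begin{pmatrix}0&-\lambda^2\\-1&0\end{pmatrix}.
\end{equation}
Setting $u=\alpha\beta$, we obtain up to a constant factor
\begin{equation}\label{rhoex}
\rho=\frac{u\,(u-4\lambda^2)}{\big(u+\lambda(\lambda-1)^2\big)\big(u-\lambda(\lambda+1)^2\big)}~.
\end{equation}

For $0<u<4\lambda^2$ the denominator does not vanish, so $K_{LR}$ is invertible. If also $\alpha>0$, then $k=3$, and by (\ref{sig}) the metric is positive definite. If instead $\alpha<0$, it is negative definite. For $u<0$, away from the pole, it has signature $(4,4)$. In each of these ranges $\dd\rho/\dd u\neq0$ unless $u=2\lambda^2$, so the torsion is non-zero.

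\subsection{All dimensions and signatures}

\begin{theorem}
Let $m,n\geq0$ and $m+n=d\geq1$. An off-shell structure with an invariant potential and a metric of signature $(4m,4n)$ exists if and only if $d$ is even. It can then be chosen with constant $U_\pm$, a cubic potential, non-zero torsion and a smooth spectral curve.
\end{theorem}

The spectral curve of a sum of decoupled models is reducible, so these models are not such sums.

Necessity is part of Theorem 1. For sufficiency, add $d/2$ copies of the example with distinct parameters $\lambda_j>1$. Choosing the points as in Sec.~\ref{exgeom} gives any required signature, with $\dd\rho\neq0$. It remains to smooth the curve.

{\em Deforming the transformations.} Consider maps
\begin{equation}
M:\cO(0,1)^d\oplus\cO(1,0)^d\to\cO(1,1)^{2d}
\end{equation}
with $\det M\not\equiv0$, and let $S$ be the cokernel. After twisting by $\cO(-2,-2)$, none of the summands has cohomology, so (\ref{acyc}) holds. The cokernel of the block
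\begin{equation}
\begin{pmatrix}1+\zeta&\lambda(1+\xi)\\1-\zeta&1-\xi\end{pmatrix}
\end{equation}
is $\cO(3)$ on the curve (\ref{line}). Our sum of examples thus corresponds to the sum $M_0$ of these blocks and their $\tau$-conjugates. The conjugate curves are again of the form (\ref{line}), with parameters $1/\lambda_j$.

Exchanging conjugate blocks defines a real structure on the vector space of all $M$, which fixes $M_0$. A general $M$ has a smooth determinant curve by Bertini's theorem, since the bundle of maps is globally generated and corank two has codimension four. Real points are Zariski dense, so the same holds for a general real $M$ near $M_0$.

For such $M$, Theorem 2(a), with $Z$ the total space of $S$, gives an off-shell structure with constant $U_\pm$. The spaces $T=H^0(S)$ and $W_\pm$, and the maps $U_\pm$, depend continuously on $M$, also at $M_0$.

{\em Deforming the Hessian.} For constant $U_\pm$, condition (\ref{inv}) says that the Hessian lies in the space $\mathcal H_M$ of symmetric forms with
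\begin{equation}
\KK(U_\pm w,w')=\KK(w,U_\pm w')~,\qquad w,w'\in W_\pm~.
\end{equation}
At $M_0$, $T$ is a sum of $d$ spaces of cubics with distinct parameters $\lambda_i$. The plus condition says that the $(i,j)$ block of $\KK$ is a linear functional of the product of the two cubics, which leaves seven parameters. The minus condition says that $\lambda_i-\lambda_j$ times this functional vanishes on $t,\dots,t^5$. Therefore
\begin{equation}
\dim\mathcal H_{M_0}=7d+2\binom d2=d^2+6d~.
\end{equation}

For a smooth curve, $\mathcal H_M$ contains the forms $\eta_p^2$. The dimension of their span is the rank of the multiplication map $T\otimes H^0(S)\to H^0(S^2)$. This map is onto. Indeed, $\cE$ is a quotient of $\cW|_\Sigma$ and $H^1(S(-1,0))=H^1(S(0,-1))=0$, so that $H^1(\cE\otimes S)=0$. The curve has genus $(d-1)^2$ and $\chi(S)=4d$, so the Riemann--Roch theorem gives $h^0(S^2)=d^2+6d$.

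By semicontinuity, the $\mathcal H_M$ form a vector bundle near $M_0$, and for smooth curves they are spanned by the $\eta_p^2$.

Choose a real $M$ near $M_0$ with a smooth curve, and a real $\KK\in\mathcal H_M$ near the original Hessian. The signature and the invertibility of $K_{LR}$ persist. So does the fact that $\rho$, as a function on $\mathcal H_M$, has non-zero derivative at $\KK$. This derivative is then non-zero along some form $\RE(c\,\eta_p^2)$. Pick a real vector $v$ with $\eta_p(v)\neq0$, and set
\begin{equation}
K(x)=\tfrac12\KK(x,x)+\RE\big(c\,\eta_p(x)^3/\eta_p(v)\big)~.
\end{equation}
This potential is invariant and has the required signature near $x=0$. The derivative of $\rho$ along $v$ is non-zero there, so $H\neq0$. This proves Theorem 3.

\section{Discussion}

The $F$ structures of \cite{L22} have been integrated whenever their spectral curve is smooth and the data are analytic. The transformations are then encoded in the gluing functions of $Z$, and the potential in $\mathcal L$. Both are holomorphic functions of two variables. The construction yields Riemannian $(4,4)$ models with torsion and non-commuting complex structures in every dimension divisible by eight, with no fields beyond the semichirals.

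There are also obstructions. Within the ansatz (\ref{U}), the known impossibility for $d=1$ extends to every odd $d$. For even $d$, a potential that violates the generalised Monge--Amp\`ere equation cannot satisfy (\ref{inv}) for any off-shell structure, even if the model has $(4,4)$ supersymmetry on shell.

The results are local, and we make no claim about completeness of the metrics. Theorem 1 and the formulae (\ref{MA}) and (\ref{sig}) also hold for singular spectral curves, but we have not classified that case. The term $\eta_0\bar\eta_3$ in (\ref{cubic}) shows that couplings supported at the singular points will enter. Adding chiral and twisted chiral fields should correspond to curves through the corners.

\appendix
\section{Lifting an invariant potential}

We keep the notation of Sec.~\ref{secinv} and show that an invariant $K\in H^2(C^0)$ lifts to $\mathbb H^2(C^\bullet)$. In the spectral sequence with $E_1^{k,q}=H^q(C^k)$, the three obstructions lie in subquotients of $H^2(C^1)$, $H^1(C^2)$ and $H^0(C^3)$. We trivialise $A$ and $W_\pm$ over $B$, so that cohomology is computed from that of line bundles on $Y$.

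{\em The first and third obstructions.} Dualising (\ref{res}) gives
\begin{equation}
0\to C^1\to\cW^*\otimes\omega_Y\to A^*(-1,-1)\to0~.
\end{equation}
The line bundles in the last two terms have degrees $(-1,-2)$, $(-2,-1)$ and $(-1,-1)$. So $C^1$ has no cohomology.

Next, $C^3\subset\Lambda^3\cW^*\otimes\omega_Y$. The summands have degrees $(i-2,j-2)$ with $i+j=3$, and have no sections. So $H^0(C^3)=0$.

{\em Reduction of the second obstruction.} Since $H^1(C^1)=0$, this obstruction is an element of $H^1(C^2)$. Contraction with $A(-1,-1)$ gives an exact sequence
\begin{equation}
0\to C^2\to\Lambda^2\cW^*\otimes\omega_Y\to A^*(1,1)\otimes\cW^*\otimes\omega_Y~.
\end{equation}
The last bundle has degrees $(0,-1)$ and $(-1,0)$, and hence no sections. Therefore $H^1(C^2)$ injects into $H^1(\Lambda^2\cW^*\otimes\omega_Y)$.

Let $\cW_\pm$ be the two summands of $\cW$, and put $C_\pm^k=\Lambda^k\cW_\pm^*\otimes\omega_Y$. The mixed part of $\Lambda^2\cW^*\otimes\omega_Y$ has degree $(-1,-1)$. So restriction gives an injection
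\begin{equation}
H^1(C^2)\hookrightarrow H^1(C_+^2)\oplus H^1(C_-^2)~.
\end{equation}
By Sec.~\ref{family}, the $\cW_\pm$ are closed under the bracket. Thus $C^\bullet\to C_\pm^\bullet$ are maps of complexes, and $C^1_\pm$ also has no cohomology. By naturality, it suffices to show that the second obstruction vanishes in $C_+^\bullet$ and in $C_-^\bullet$.

{\em Its vanishing.} In $C_+^\bullet$ the factor $\dd\xi/\xi$ is a spectator. Along $\cW_+$ we have $\dd K\,\dd\zeta/\zeta=\beta_\infty-\beta_0$, where
\begin{equation}
\beta_0(E_+w)=\dd K(U_+w)\,\dd\zeta~,\qquad \beta_\infty(E_+w)=\dd K(w)\,\frac{\dd\zeta}{\zeta}~.
\end{equation}
The form $\beta_0$ is regular for $\zeta\neq\infty$. The form $\beta_\infty$ is regular for $\zeta\neq0$, since a regular frame at infinity is $\zeta^{-1}E_+w$.

Up to sign, the obstruction is the global section $\dd\beta_0=\dd\beta_\infty$ of $\Lambda^2\cW_+^*\otimes\omega_{\PP^1}$. This bundle is trivial along $\PP^1$, so the section is determined by its value at $\zeta=0$. That value is $\dd(\dd K\circ U_+)|_{W_+}$, which vanishes by (\ref{inv}). The same argument applies to $C_-^\bullet$. Hence $K$ lifts.

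\begin{thebibliography}{99}
\bibitem{GHR} S.~J.~Gates, C.~M.~Hull and M.~Ro\v cek, ``Twisted multiplets and new supersymmetric nonlinear sigma models,'' Nucl.\ Phys.\ B {\bf 248} (1984) 157.
\bibitem{BLR} T.~Buscher, U.~Lindstr\"om and M.~Ro\v cek, ``New supersymmetric $\sigma$ models with Wess-Zumino terms,'' Phys.\ Lett.\ B {\bf 202} (1988) 94.
\bibitem{LRUZ} U.~Lindstr\"om, M.~Ro\v cek, R.~von Unge and M.~Zabzine, ``Generalized K\"ahler manifolds and off-shell supersymmetry,'' Commun.\ Math.\ Phys.\ {\bf 269} (2007) 833 [hep-th/0512164].
\bibitem{GL} M.~G\"oteman and U.~Lindstr\"om, ``Pseudo-hyperk\"ahler geometry and generalized K\"ahler geometry,'' Lett.\ Math.\ Phys.\ {\bf 95} (2011) 211 [arXiv:0903.2376].
\bibitem{GLR} M.~G\"oteman, U.~Lindstr\"om and M.~Ro\v cek, ``Semichiral sigma models with 4D hyperk\"ahler geometry,'' JHEP {\bf 01} (2013) 073 [arXiv:1207.4753].
\bibitem{L14} U.~Lindstr\"om, ``Extended supersymmetry of semichiral sigma models in 4D,'' JHEP {\bf 02} (2015) 170 [arXiv:1411.3906].
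\bibitem{GLRR} M.~G\"oteman, U.~Lindstr\"om, M.~Ro\v cek and I.~Ryb, ``Sigma models with off-shell $N=(4,4)$ supersymmetry and noncommuting complex structures,'' JHEP {\bf 09} (2010) 055 [arXiv:0912.4724].
\bibitem{L22} U.~Lindstr\"om, ``Yano $F$ structures and extended supersymmetry,'' JHEP {\bf 10} (2022) 115 [arXiv:2207.11780].
\bibitem{L23} U.~Lindstr\"om, ``Yano $F$ structures and extended supersymmetry in a BiLP,'' arXiv:2309.02294.
\bibitem{LIR} U.~Lindstr\"om, I.~T.~Ivanov and M.~Ro\v cek, ``New $N=4$ superfields and sigma models,'' Phys.\ Lett.\ B {\bf 328} (1994) 49 [hep-th/9401091].
\bibitem{LR} U.~Lindstr\"om and M.~Ro\v cek, ``New hyperk\"ahler metrics and new supermultiplets,'' Commun.\ Math.\ Phys.\ {\bf 115} (1988) 21.
\bibitem{B} R.~Bielawski, ``Line bundles on spectral curves and the generalised Legendre transform construction of hyperk\"ahler metrics,'' arXiv:0806.0510.
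\bibitem{BS} R.~Bielawski and L.~Schwachh\"ofer, ``Pluricomplex geometry and hyperbolic monopoles,'' arXiv:1104.2270.
\bibitem{EPW} M.~G.~Eastwood, R.~Penrose and R.~O.~Wells, ``Cohomology and massless fields,'' Commun.\ Math.\ Phys.\ {\bf 78} (1981) 305.
\bibitem{Kod} K.~Kodaira, ``A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds,'' Ann.\ Math.\ {\bf 75} (1962) 146.
\bibitem{Siu} Y.-T.~Siu, ``Every Stein subvariety admits a Stein neighborhood,'' Invent.\ Math.\ {\bf 38} (1976) 89.
\bibitem{HLRUZ} C.~M.~Hull, U.~Lindstr\"om, M.~Ro\v cek, R.~von Unge and M.~Zabzine, ``Generalized Calabi-Yau metric and generalized Monge-Amp\`ere equation,'' JHEP {\bf 08} (2010) 060 [arXiv:1005.5658].
\end{thebibliography}

\end{document}
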